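\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\ol{\overline}
\def\vv<#1>{{\left\langle#1\right\rangle}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp inequalities for Steklov eigenvalues]{Sharp isoperimetric inequalities for Steklov eigenvalues of graphs on surfaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that maximizing a Steklov eigenvalue over graphs of bounded degree on a compact surface is governed by the corresponding problem for Riemannian metrics. If the degrees are at most $D$ and there are $b$ boundary vertices, then the $k$-th eigenvalue is at most $(1+O(1/b))\cot(\pi/D)\Lambda_k/b$, where $\Lambda_k$ is the supremum of the $k$-th normalized eigenvalue of the surface. For every surface and every $k\geq2$, this is asymptotically sharp exactly when $D=3,4$ or $6$. For large $D$, the sharp factor is asymptotic to $D/(2\pi)$. As an application, we prove that the largest planar Ramanujan graphs have $84$ vertices.
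\end{abstract}
\maketitle

\section{Introduction}
A central question about Steklov eigenvalues is how large they can be when the topology and the size of the boundary are prescribed. On the disk it was answered by Weinstock \cite{We}, Hersch-Payne-Schiffer \cite{HPS} and Girouard-Polterovich \cite{GP}. On other surfaces it leads to free boundary minimal surfaces, by the work of Fraser-Schoen \cite{FS}. The parallel question for Laplacian eigenvalues of closed surfaces goes back to Hersch \cite{He}. We refer to \cite{CGGS} for a survey. Since Hua-Huang-Wang \cite{HHW} and Hassannezhad-Miclo \cite{HM} brought Steklov eigenvalues to graphs, discrete versions of these inequalities have been a main theme of the subject.

For trees, He and Hua \cite{HH} bounded the eigenvalues in terms of the number of leaves or the diameter. Yu and Yu \cite{YY} extended the diameter estimate by means of a monotonicity theorem, and sharp results in terms of the number of leaves can be found in \cite{AJLY,WW}. For planar graphs with degrees at most $D$ and boundary $B$, Lin and Zhao \cite{LZ} proved
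\begin{equation}\label{eq-LZ}
\sigma_2\leq \frac{8D}{|B|}
\end{equation}
when $|B|\geq5$, extending the theorem of Spielman-Teng \cite{ST} for the Laplacian. For graphs of genus $\gamma$, after earlier work on the Laplacian in \cite{KLPT,AC}, the estimate
\begin{equation}\label{eq-ZZ}
\sigma_k\leq \frac{CD(\gamma+k)}{|B|}
\end{equation}
with a universal constant $C$ was recently obtained by Zhan-Zhou \cite{ZZ} and by Kolbe and Spalding-Jamieson \cite{KS}. This gives the right order of magnitude, but not the maximal values or the shape of the graphs that approach them. Here we address these two questions on every compact surface and for every $k$.

We begin with the two extremal problems to be compared. Throughout, $M$ is a compact connected surface, not necessarily orientable, with or without boundary.

\begin{defn}
For a Riemannian metric $g$ on $M$, let $\nu_g$ be the area measure if $\p M=\emptyset$, and the length measure of $\p M$ otherwise. Put
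\begin{equation}\label{eq-minmax}
\lambda_k(M,g)=\inf_{\substack{W\subset H^1(M)\\ \dim W=k}}\ \sup_{0\neq\varphi\in W}\frac{\int_M|\nabla\varphi|^2}{\int\varphi^2d\nu_g}
\end{equation}
and $\Lambda_k(M)=\sup_g\lambda_k(M,g)\nu_g(M)$.
\end{defn}
Thus $0=\lambda_1<\lambda_2\leq\cdots$ are the Laplacian eigenvalues if $M$ is closed and the Steklov eigenvalues otherwise. The numbers $\Lambda_k(M)$ are known to be finite. With our indexing,
\[
\Lambda_k(\mathbb S^2)=8\pi(k-1)\quad\mbox{and}\quad\Lambda_k(\mathrm{disk})=2\pi(k-1)
\]
by \cite{He,KNPP} and \cite{We,HPS,GP} respectively. Moreover, $\Lambda_2$ equals $8\pi^2/\sqrt3$ for the torus \cite{Na} and $2\sqrt3\pi$ for the M\"obius band \cite{FS}.

\begin{defn}
\begin{enumerate}
\item A graph with boundary on $M$ is a pair $(G,B)$, where $G$ is a finite connected simple graph with unit weight embedded in $M$ and $B\subset V(G)$. If $M$ is closed, $B$ is arbitrary. If $\p M\neq\emptyset$, we require that $B=G\cap\p M$ and that $B$ consists of leaves.
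\item $\Theta_k(M,D,b)$ is the supremum of $\sigma_k(G,B)$ over all graphs with boundary on $M$ that have degrees at most $D$ and $|B|=b$.
\end{enumerate}
\end{defn}
On a closed surface, the choice $B=V(G)$ gives the Laplacian eigenvalues of $G$. Our first result is the following inequality.

\begin{thm}\label{thm-main}
Let $(G,B)$ be a graph with boundary on $M$ whose degrees are at most $D$, where $D\geq3$. Then, for $2\leq k\leq|B|$,
\begin{equation}\label{eq-main}
\sigma_k(G,B)\left(|B|-\frac{\Lambda_k(M)}2\right)\leq\Lambda_k(M)\cot\frac\pi D.
\end{equation}
\end{thm}
Some correction to $|B|$ is necessary, since the complete graph $K_4$ with $B=V(K_4)$ has $\sigma_2|B|=16>8\pi\cot(\pi/3)$. The second result describes how sharp \eqref{eq-main} is.

\begin{thm}\label{thm-sharp}
Let $M$ be any compact connected surface and $k\geq2$.
\begin{enumerate}
\item If $D\in\{3,4,6\}$, then
\begin{equation}\label{eq-limit}
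\lim_{b\to\infty}b\,\Theta_k(M,D,b)=\Lambda_k(M)\cot\frac\pi D.
\end{equation}
\item For every other $D\geq 3$, the upper limit of $b\,\Theta_k(M,D,b)$ is strictly less than the right hand side of \eqref{eq-limit}.
\item As $D\to\infty$, the upper and lower limits in $b$ of $b\,\Theta_k(M,D,b)$ are both of the form
\[
\left(\frac D{2\pi}+O(\sqrt D)\right)\Lambda_k(M),
\]
with an implied constant depending only on $M$.
\end{enumerate}
\end{thm}
So each Riemannian invariant $\Lambda_k(M)$ is the asymptotic answer to an extremal problem about graphs of degree at most three. The proof does not use the value of $\Lambda_k(M)$, or the existence of a maximizing metric. On the sphere and the disk we get the following discrete forms of the classical inequalities.

\begin{cor}
Let $G$ be a connected plane graph with degrees at most $D$, where $D\geq 3$. Let $B\subset V(G)$ and $2\leq k\leq |B|$. Then
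\[
\sigma_k(G,B)\big(|B|-4\pi(k-1)\big)\leq8\pi(k-1)\cot\frac\pi D.
\]
If $B$ consists of leaves lying on the outer face, then
\[
\sigma_k(G,B)\big(|B|-\pi(k-1)\big)\leq2\pi(k-1)\cot\frac\pi D.
\]
For $D=3,4,6$ and every $k\geq 2$, neither right hand side can be decreased.
\end{cor}

We then turn to rigidity. The numbers $3,4,6$ are the degrees of the three regular tilings of the plane, and near equality in \eqref{eq-main} forces these tilings to appear. By a face of $G$ we mean the closed walk traced by a boundary component of a thin neighborhood of $G$ in $M$. We call a vertex \emph{flat} if it has degree $D$ and every face through it has length $2D/(D-2)$.

\begin{thm}\label{thm-rigidity}
Fix $M$, $k\geq2$ and $D\geq3$. Let $(G_j,B_j)$ be graphs with boundary on $M$ with degrees at most $D$, such that $|B_j|\to\infty$ and
\[
|B_j|\,\sigma_k(G_j,B_j)\to\Lambda_k(M)\cot\frac\pi D.
\]
Then $D\in\{3,4,6\}$, and there are nonconstant $f_j\in\R^{V(G_j)}$ such that
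\begin{enumerate}
\item $f_j$ is orthogonal on $B_j$ to the first $k-1$ Steklov eigenfunctions, and its Rayleigh quotient is $(1+o(1))\sigma_k(G_j,B_j)$;
\item for each fixed $R$, the edges within distance $R$ of a non-flat vertex carry a proportion $o(1)$ of the Dirichlet energy of $f_j$.
\end{enumerate}
\end{thm}

Our application concerns Ramanujan graphs. These are the connected $d$-regular graphs, $d\geq3$, whose adjacency eigenvalues other than $\pm d$ have modulus at most $2\sqrt{d-1}$. Only finitely many of them are planar, and \eqref{eq-LZ} allows up to $138$ vertices in the cubic case. Ramanujan fullerenes were studied by computer in \cite{FRFHC}. The largest planar examples reported by Koll\'ar-Fitzpatrick-Sarnak-Houck \cite{KFSH} have $84$ vertices, one of them being a fullerene. We prove that there is no larger one.

\begin{thm}\label{thm-84}
Let $G$ be a connected planar $d$-regular graph with $d\geq3$ whose second largest adjacency eigenvalue is at most $2\sqrt{d-1}$. Then $|V(G)|\leq84$. In view of the example in \cite{KFSH}, the maximal order of a planar Ramanujan graph is exactly $84$.
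\end{thm}

Comparing a graph with a surface glued from standard pieces is a familiar idea, going back to Buser, Brooks and Burger. See \cite{BM,CG,AC}, and especially \cite{ZZ}, which is the closest earlier work. Those comparisons lose constant factors. We avoid the loss with tools from the finite element method: the cotangent formula (see Duffin \cite{Du}), and the averages over sides used by Crouzeix-Raviart \cite{CR}. The form of \eqref{eq-main} is that of the guaranteed eigenvalue bounds of Carstensen-Gedicke \cite{CaG} and Liu \cite{Liu}.

The paper proceeds as follows. Section \ref{sec-pre} fixes notation and proves an identity for regular polygons on which both the upper and the lower bounds rest. Section \ref{sec-ineq} contains the proofs of Theorem \ref{thm-main} and Theorem \ref{thm-rigidity}. Theorem \ref{thm-sharp} is proved in Section \ref{sec-sharp}, and Theorem \ref{thm-84} in Section \ref{sec-app}.

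\section{Preliminaries}\label{sec-pre}
This section collects the notation and the basic facts that we need.

For $f,g\in\R^{V(G)}$ and $S\subset V(G)$, write $\vv<f,g>_S=\sum_{x\in S}f(x)g(x)$ and
\[
\vv<df,dg>_G=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))(g(x)-g(y)).
\]
Let $\Delta_Gf(x)=\sum_{y\sim x}(f(y)-f(x))$. A Steklov eigenfunction of $(G,B)$ with eigenvalue $\sigma$ is a nonzero $f$ such that $\Delta_Gf=0$ outside $B$ and $-\Delta_Gf=\sigma f$ on $B$. The eigenvalues are $0=\sigma_1<\sigma_2\leq\cdots\leq\sigma_{|B|}$, and we always fix a system of eigenfunctions orthogonal on $B$. If $f$ is orthogonal on $B$ to the first $k-1$ of them, the Dirichlet principle gives
\begin{equation}\label{eq-Rayleigh}
\sigma_k(G,B)\vv<f,f>_B\leq\vv<df,df>_G.
\end{equation}
We use two special cases of the monotonicity in \cite[Theorem 1.1]{YY}, both of which also follow directly from the min-max principle. As long as $k$ boundary vertices remain, $\sigma_k$ does not decrease when a vertex is removed from $B$, or when a leaf belonging to $B$ is deleted from $G$.

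We also use the Payne-Weinberger inequality \cite{PW}. If $P\subset\R^2$ is bounded and convex and $\varphi\in H^1(P)$ has mean zero, then
\begin{equation}\label{eq-PW}
\int_P\varphi^2\leq\frac{\mathrm{diam}(P)^2}{\pi^2}\int_P|\nabla\varphi|^2.
\end{equation}

\begin{lem}\label{lem-cot}
Let $P$ be a regular $q$-gon, triangulated by diagonals. Let $\psi$ be the continuous function that is affine on each triangle and takes the values $t_1,\dots,t_q$ at the consecutive vertices of $P$. Then, with $t_{q+1}=t_1$,
\[
\int_P|\nabla\psi|^2=\frac12\cot\frac\pi q\,\sum_{i=1}^q(t_{i+1}-t_i)^2.
\]
\end{lem}
\begin{proof}
By the cotangent formula, an affine function on a triangle has energy $\frac12\sum_s(\delta_s)^2\cot\alpha_s$. Here $\delta_s$ is its increment along the side $s$, and $\alpha_s$ is the opposite angle. All our triangles are inscribed in one circle. So the two angles opposite to a diagonal add up to $\pi$ and their cotangents cancel, while the angle opposite to a side of $P$ is $\pi/q$.
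\end{proof}

Next we attach a flat surface to a graph $(G,B)$ with boundary on $M$.

\begin{defn}\label{def-cell}
For a vertex $x$ of degree $d$, we define a polygon $P_x$ called its \emph{cell}, $d$ sides of $P_x$ called \emph{ports}, and a number $\kappa_x$.
\begin{enumerate}
\item If $d\geq3$, then $P_x$ is a regular $d$-gon with unit sides, all sides are ports, and $\kappa_x=\cot(\pi/d)$.
\item If $d\leq2$, then $P_x=[0,1]\times[0,\frac14]$, the ports are $d$ of the two long sides, and $\kappa_x=\frac12$.
\end{enumerate}
If $\p M\neq\emptyset$ and $x\in B$, we call the remaining long side the \emph{outer side} and let $\nu_x$ be its length measure. In all other cases, $\nu_x$ is the area measure of $P_x$ normalized to have mass one.
\end{defn}

A thin neighborhood of $G$ in $M$ is a union of disks, one for each vertex, glued along arcs that cross the edges. Glue the cells isometrically along their ports in the same pattern, and call the result $X$. Let $U\subset X$ be the union of the open cells, the open ports and the open outer sides. Then $U$ is a connected flat surface. It is homeomorphic, hence diffeomorphic, to an open neighborhood of $G$ in $M$, with the outer sides going into $\p M$.

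Let $H^1(X)$ consist of the functions that are in $H^1$ on every cell and have matching traces on glued ports. Put
\[
\E_x(\varphi)=\int_{P_x}|\nabla\varphi|^2,\qquad\E(\varphi)=\sum_{x\in V(G)}\E_x(\varphi),\qquad\nu=\sum_{x\in B}\nu_x.
\]
The total mass of $\nu$ is $|B|$.

\section{The isoperimetric inequality and its rigidity}\label{sec-ineq}
We now prove Theorem \ref{thm-main} and Theorem \ref{thm-rigidity}. The main step is an estimate on a single cell, which for regular polygons is an equality on affine functions.

\begin{lem}\label{lem-cell}
Let $x$ have degree $d$ and let $\varphi\in H^1(P_x)$. Put $\ol\varphi=\int\varphi\,d\nu_x$, and let $a_1,\dots,a_d$ be the means of $\varphi$ over the ports. Then
\begin{align}
2\sum_{i=1}^d(a_i-\ol\varphi)^2&\leq\kappa_x\E_x(\varphi),\label{eq-cell}\\
\int(\varphi-\ol\varphi)^2d\nu_x&\leq\frac12\E_x(\varphi).\label{eq-variance}
\end{align}
If $d\geq3$, let $\ol a=\frac1d\sum a_i$ and let $\xi$ be the mean of $\nabla\varphi$ over $P_x$. Then also
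\begin{align}
2\sum_{i=1}^d(a_i-\ol a)^2+4d(\ol a-\ol\varphi)^2&\leq\kappa_x\E_x(\varphi),\label{eq-cell-strong}\\
2\sum_{i=1}^d(a_i-\ol\varphi)^2+c_d\int_{P_x}|\nabla\varphi-\xi|^2&\leq\kappa_x\E_x(\varphi),\label{eq-cell-stable}
\end{align}
where $c_d>0$ depends only on $d$.
\end{lem}
\begin{proof}
Suppose first that $d\geq3$. Center $P=P_x$ at the origin, and write $z$ for the position vector. The inradius of $P$ is $r=\kappa_x/2$, so $r^2\geq\frac1{12}$, and the area is $A=dr/2$.

Number the sides counterclockwise and put $j_i=a_i-\ol a$. Since $\sum j_i=0$, there is a function $\psi$ as in Lemma \ref{lem-cot} whose increment along the $i$-th side is $j_i$. The piecewise constant field $J=(\p_2\psi,-\p_1\psi)$ is weakly divergence free, and its outward normal component on the $i$-th side is $j_i$. Hence
\[
\int_PJ\cdot\nabla\varphi=\sum j_ia_i=\sum j_i^2,\qquad\int_P|J|^2=\frac{\kappa_x}2\sum j_i^2.
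\]
The function $|z|^2/2$ has the same mean on every side, so $\int_PJ\cdot z=0$. Furthermore,
\begin{equation}\label{eq-z}
\int_Pz\cdot\nabla\varphi=2A(\ol a-\ol\varphi),\qquad\int_P|z|^2=\frac A2\left(r^2+\frac1{12}\right)\leq Ar^2.
\end{equation}
Bessel's inequality for the orthogonal fields $J$ and $z$ gives
\[
\E_x(\varphi)\geq\frac2{\kappa_x}\sum j_i^2+\frac{4A}{r^2}(\ol a-\ol\varphi)^2.
\]
As $A/r^2=d/\kappa_x$, this is \eqref{eq-cell-strong}. It implies \eqref{eq-cell}, because $\sum(a_i-\ol\varphi)^2=\sum j_i^2+d(\ol a-\ol\varphi)^2$.

If equality holds in \eqref{eq-cell}, then $\ol a=\ol\varphi$ and $\nabla\varphi$ is a multiple of $J$. So $\varphi$ is harmonic with piecewise constant gradient, and is therefore affine. Conversely, affine functions give equality, since the outward unit normals $n_i$ satisfy
\begin{equation}\label{eq-normals}
\sum_{i=1}^d(\zeta\cdot n_i)^2=\frac d2|\zeta|^2\qquad(\zeta\in\R^2).
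\end{equation}
Thus the difference of the two sides of \eqref{eq-cell} is a nonnegative quadratic form on $H^1(P)/\R$ whose kernel consists of the affine functions. It differs from $\kappa_x\E_x$ by a form of finite rank, so it is coercive on the $\E_x$-orthogonal complement of its kernel. The projection of $\varphi$ to that complement is $\varphi-\xi\cdot z$, which proves \eqref{eq-cell-stable}. Finally, \eqref{eq-variance} follows from \eqref{eq-PW}, since
\[
\frac{\mathrm{diam}(P)^2}{\pi^2A}\leq\frac8{\pi^2d\sin(2\pi/d)}<\frac12.
\]

Now suppose that $d\leq2$, and put $u(t)=\int_0^1\varphi(s,t)\,ds$. For either choice of $\nu_x$, we have $\ol\varphi=u(t_0)$ for some $t_0\in[0,\frac14]$. By the Cauchy-Schwarz inequality,
\[
(u(0)-u(t_0))^2+(u(\tfrac14)-u(t_0))^2\leq\frac14\int_0^{1/4}u'(t)^2dt\leq\frac14\E_x(\varphi),
\]
which gives \eqref{eq-cell}. By separation of variables, the best constant in \eqref{eq-variance} is $4/\pi^2$ for the normalized area and $1/(\pi\tanh\frac\pi4)$ for the outer side. Both are less than $\frac12$.
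\end{proof}

The next lemma says that $(X,\nu)$ obeys the same bound as a smooth metric on $M$. Its proof uses only the conformal structure of $U$ and the measure $\nu$.

\begin{lem}\label{lem-X}
There is a $k$-dimensional subspace $W\subset H^1(X)$ such that
\[
\E(\varphi)\leq\frac{\Lambda_k(M)}{|B|}\int\varphi^2d\nu\qquad\mbox{for all }\varphi\in W.
\]
\end{lem}
\begin{proof}
Regard $U$ as an open subset of $M$, and fix $0<b'<|B|$. Choose a measure $\nu'\leq\nu$ of mass $b'$ with a smooth density, compactly supported in the open cells if $M$ is closed and in the open outer sides otherwise. Exhaust $U$ by compact connected Lipschitz subsurfaces $U_1\subset U_2\subset\cdots$ that contain the support of $\nu'$.

Fix $j$, and take a smooth metric $g$ on $M$ inducing the given conformal structure on $U_j$. For $\epsilon>0$, there is a metric $g_\epsilon$ conformal to $g$ with $\nu_{g_\epsilon}=\nu'+\epsilon\nu_g$. It satisfies $\lambda_k(M,g_\epsilon)\leq\Lambda_k(M)/b'$. By conformal invariance of the energy and the Poincar\'e inequality, its first $k$ orthonormal eigenfunctions are bounded in $H^1(M,g)$ as $\epsilon\to0$. The map $H^1(M,g)\to L^2(\nu_g)$ is compact. So their weak limits along a subsequence are orthonormal in $L^2(\nu')$, and every $\varphi$ in the span of the limits satisfies
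\begin{equation}\label{eq-Uj}
\int_{U_j}|\nabla\varphi|^2\leq\frac{\Lambda_k(M)}{b'}\int\varphi^2d\nu'.
\end{equation}

As $j\to\infty$, these $k$ functions stay bounded in $H^1(U_i)$ for each $i$, again by the Poincar\'e inequality. A diagonal subsequence yields $k$ functions in $H^1_{\rm loc}(U)$, orthonormal in $L^2(\nu')$, whose span satisfies \eqref{eq-Uj} with $U$ in place of $U_j$. They have finite energy and the cells are convex, so they belong to $H^1(X)$. Since $\nu'\leq\nu$, the $k$-th min-max value of $\E(\varphi)/\int\varphi^2d\nu$ on $H^1(X)$ is at most $\Lambda_k(M)/b'$. Let $b'\to|B|$. The min-max value is attained because $H^1(X)\to L^2(\nu)$ is compact, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\kappa=\cot(\pi/D)$. Then $\kappa_x\leq\kappa$ for every $x$, with equality only when $\deg x=D$. For $\varphi\in H^1(X)$, put $f(x)=\int\varphi\,d\nu_x$, and let $a_e$ be the mean of $\varphi$ over the port of the edge $e=\{x,y\}$. Summing the identity
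\[
(f(x)-f(y))^2+(f(x)+f(y)-2a_e)^2=2(a_e-f(x))^2+2(a_e-f(y))^2
\]
over the edges, we get
\begin{equation}\label{eq-deficit}
\begin{split}
\kappa\E(\varphi)-\vv<df,df>_G={}&\sum_{e=\{x,y\}}(f(x)+f(y)-2a_e)^2\\
&+\sum_x\Big(\kappa\E_x(\varphi)-2\sum_{e\ni x}(a_e-f(x))^2\Big).
\end{split}
\end{equation}
All terms on the right are nonnegative by \eqref{eq-cell}. By \eqref{eq-variance},
\[
\int\varphi^2d\nu\leq\vv<f,f>_B+\frac12\E(\varphi).
\]

Let $W$ be as in Lemma \ref{lem-X}. As $\dim W=k$, there is a nonzero $\varphi\in W$ for which $f$ is orthogonal on $B$ to the first $k-1$ eigenfunctions. In particular $\vv<f,1>_B=0$. So $\varphi$ is not constant, and we may assume $\E(\varphi)=1$. Using \eqref{eq-Rayleigh}, we obtain
\begin{equation}\label{eq-chain}
\sigma_k\left(\frac{|B|}{\Lambda_k(M)}-\frac12\right)\leq\sigma_k\vv<f,f>_B\leq\vv<df,df>_G\leq\kappa,
\end{equation}
which is \eqref{eq-main}.
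\end{proof}

For the rigidity, we show that near equality makes $\nabla\varphi$ almost parallel. This rules out short faces, and Euler's formula then rules out long ones.

\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
We drop the index $j$, and let $\varphi$ and $f$ be the functions chosen in the previous proof. The constants $c,C>0$ depend only on $D$. The left end of \eqref{eq-chain} tends to $\kappa$. This proves (1), and shows that \eqref{eq-deficit} tends to zero.

Let $\xi_x$ be the mean of $\nabla\varphi$ on $P_x$ if $\deg x=D$, and let $\xi_x=0$ otherwise. Put $\epsilon_x=\int_{P_x}|\nabla\varphi-\xi_x|^2$. The term of \eqref{eq-deficit} indexed by $x$ is at least $c\epsilon_x$. This follows from \eqref{eq-cell-stable} if $\deg x=D$, and from \eqref{eq-cell} and $\kappa_x<\kappa$ otherwise. Hence $\sum\epsilon_x\to0$.

For an edge $e=\{x,y\}$, lay the two cells side by side in the plane and put $\delta_e=|\xi_x-\xi_y|$. Let $o_x$ be the center of $P_x$. By the trace and Poincar\'e inequalities, $\varphi$ differs from $f(x)+\xi_x\cdot(z-o_x)$ by at most $C\epsilon_x^{1/2}$ in $L^2$ of the common port. The same holds for $y$. Comparing the two affine functions on the port, we see that the tangential component of $\xi_x-\xi_y$ is at most $C(\epsilon_x+\epsilon_y)^{1/2}$. Averaging them over the port gives
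\[
\big|2a_e-f(x)-f(y)-\tfrac\kappa2(\xi_x-\xi_y)\cdot n\big|\leq C(\epsilon_x+\epsilon_y)^{1/2},
\]
where $n$ is the unit normal pointing out of $P_x$. Together with \eqref{eq-deficit}, this yields $\sum_e\delta_e^2\to0$.

Put $\omega(x)=|\xi_x|^2$, and let $A$ be the area of the regular $D$-gon with unit sides. Then $\E_x(\varphi)=A\omega(x)+\epsilon_x$, so
\begin{equation}\label{eq-omega}
\sum_x\omega(x)\to\frac1A,\qquad\sum_{\{x,y\}\in E(G)}|\omega(x)-\omega(y)|\leq C\Big(\sum_e\delta_e^2\Big)^{1/2}\to0.
\end{equation}
Call a sequence of vertex sets negligible if the sum of $\omega$ over them tends to zero. By \eqref{eq-omega} and the degree bound, the $R$-neighborhood of a negligible set is negligible for each fixed $R$. The set of vertices of degree less than $D$ is negligible, since $\omega$ vanishes on it.

Let $p=2D/(D-2)\leq6$. Consider a face of length $q<p$ all of whose vertices have degree $D$. The cells along it surround a cone point of angle $2\pi q/p\in(0,2\pi)$. Parallel transport around this point is a rotation by that angle, which fixes no nonzero vector. So each vertex $x$ of the face satisfies $|\xi_x|\leq C\sum\delta_e$, where the sum is over the edges of the face. Any other face of length less than $p$ lies in the $6$-neighborhood of a vertex of degree less than $D$. Therefore the vertices on faces of length less than $p$ form a negligible set.

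Now consider the combinatorial curvature
\[
K(x)=1-\frac{\deg x}2+\sum\frac1q,
\]
where the sum is over the $\deg x$ corners at $x$, and $q$ is the length of the face containing the corner. Let $S$ be a nonempty set of vertices. Write $e(S)$ for the number of edges inside $S$, and $\p S$ for the set of edges leaving $S$. Push $G$ into the interior of $M$, and let $N$ be a thin neighborhood of the subgraph induced on $S$. Suppose that $N$ has $F$ boundary circles. Its complement has at most $F$ components, each of Euler characteristic at most one. Hence $\chi(M)\leq|S|-e(S)+F$. At most $|\p S|$ of these circles are crossed by an edge of $G$, and the others are faces of $G$ with all vertices in $S$. It follows that
\[
\sum_{x\in S}K(x)\geq|S|-e(S)-\frac{|\p S|}2+F-|\p S|\geq\chi(M)-\frac32|\p S|.
\]
Apply this to the nonempty sets $S=\{\omega>t\}$ and integrate over $t>0$. Since $|\p S|\geq1$ unless $S=V(G)$, we get
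\[
\sum_x\omega(x)K(x)\geq-\Big(|\chi(M)|+\frac32\Big)\sum_{\{x,y\}\in E(G)}|\omega(x)-\omega(y)|-|\chi(M)|\min\omega.
\]
The right hand side tends to zero, by \eqref{eq-omega} and $|V(G)|\to\infty$.

We have $|K|\leq C$ everywhere. Outside a negligible set, a vertex has degree $D$ and lies only on faces of length at least $p$. Such a vertex has $K=0$ if it is flat, and $K\leq\frac1{\lfloor p\rfloor+1}-\frac1p<0$ otherwise. Hence the non-flat vertices form a negligible set. By \eqref{eq-omega}, flat vertices exist for large $j$. So $p$ is an integer, that is, $D\in\{3,4,6\}$.

Finally, each edge $\{x,y\}$ satisfies
\[
(f(x)-f(y))^2\leq C(\omega(x)+\omega(y)+\epsilon_x+\epsilon_y)
\]
by \eqref{eq-cell}, while $\vv<df,df>_G\to\kappa$. This gives (2).
\end{proof}

\section{Asymptotics of the maximal eigenvalues}\label{sec-sharp}
The aim of this section is Theorem \ref{thm-sharp}. We construct nearly extremal graphs from patches of regular tilings.

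Call a metric on $M$ piecewise flat if $M$ is triangulated by finitely many Euclidean triangles glued isometrically. For any $\epsilon>0$, every smooth metric is $(1+\epsilon)$-bi-Lipschitz to such a metric. Indeed, one can subdivide a smooth triangulation finely and uniformly, and replace each triangle by the Euclidean one with the same side lengths. By \eqref{eq-minmax}, it is thus enough to prove the lower bounds with $\lambda_k(M,g)\nu_g(M)$ in place of $\Lambda_k(M)$, for a fixed piecewise flat metric $g$.

Fix such a metric and $D\in\{3,4,6\}$. Put $p=2D/(D-2)$ and $\kappa=\cot(\pi/D)$. Since $\frac1p+\frac1D=\frac12$,
\begin{equation}\label{eq-dual}
\cot\frac\pi p=\frac1\kappa.
\end{equation}
Let $h>0$ be small. Constants below are independent of $h$. On each side of the triangulation, mark as many points as possible at consecutive distances $20h$, keeping distance at least $C_0h$ from the ends. Here $C_0$ is large in terms of the angles of the triangles.

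For each triangle $T$, tile its plane by regular $p$-gons of side $h$, so that the normals to $\p T$ at the marked points miss the vertices of the tiling. The set $T_h=\{z\in T\mid\mathrm{dist}(z,\p T)\geq3h\}$ is homothetic to $T$. Let $Q_T$ be the union of the closed tiles that meet $T_h$, and let $G_T$ be the connected graph formed by their vertices and sides. Tiles have diameter at most $2h$, so $Q_T\subset T$ and $\mathrm{dist}(Q_T,\p T)\geq h$.

From a marked point $z\in\p T$, follow the inward normal until it first meets $Q_T$. This happens within distance $3h$. The normal arrives through a tile $\tau\not\subset Q_T$, one side of which belongs to $G_T$. Not all sides of $\tau$ belong to $G_T$, for otherwise $\tau$ would lie in the interior of $T$ and the normal would have met $Q_T$ on entering $\tau$. So some vertex of $\tau$ belongs to $G_T$ and has degree less than $D$ there. Join $z$ to this vertex by an arc that follows the normal and then runs straight inside $\tau$. These arcs lie in $T$ and stay within $5h$ of their marked points, so they are disjoint.

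Let $G_h$ be the union of the graphs $G_T$ and these arcs. The two arcs at a marked point in the interior of $M$ form a single edge, and a marked point on $\p M$ is a leaf. Then $G_h$ is a connected simple graph embedded in $M$ with degrees at most $D$.

Call $\Gamma$ \emph{admissible} if $\Gamma=M$, or if $\Gamma$ is a nonempty union of sides of the triangulation contained in $\p M$. Let $V_h(\Gamma)$ be the set of vertices of all the $G_T$ in the first case, and the set of leaves on $\Gamma$ in the second case. Means over $\Gamma$ refer to area and to length respectively.

\begin{lem}\label{lem-limit}
Let $F_h:V(G_h)\to\R^k$ be given for a sequence $h\to0$. Suppose that the components of $F_h$ have bounded energy, and that the mean of $|F_h|^2$ over $V_h(\Gamma_0)$ is bounded for some admissible $\Gamma_0$. Then there are a subsequence and $\Phi\in H^1(M;\R^k)$ with the following property. For every $c\in\R^k$, the functions $f_h=c\cdot F_h$ and $\varphi=c\cdot\Phi$ satisfy:
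\begin{enumerate}
\item $\kappa\int_M|\nabla\varphi|^2\leq\liminf\vv<df_h,df_h>_{G_h}$;
\item for every admissible $\Gamma$, the means of $f_h$ and $f_h^2$ over $V_h(\Gamma)$ converge to the means of $\varphi$ and $\varphi^2$ over $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $f\in\R^{V(G_h)}$, extend it to each tile of $Q_T$ as in Lemma \ref{lem-cot}. Restrict the extension to $T_h$, and compose it with the homothety $T\to T_h$. This gives $u_T\in H^1(T)$, depending linearly on $f$. Write $u$ for the function equal to $u_T$ on each $T$. Every edge lies on at most two tiles, so Lemma \ref{lem-cot} and \eqref{eq-dual} give
\begin{equation}\label{eq-interp}
\kappa\sum_T\int_T|\nabla u_T|^2\leq\vv<df,df>_{G_h}.
\end{equation}

Let $x\in V(G_T)$ and $z\in T$ be at distance $O(h)$. The vertex $x$ lies on a tile containing some point $z'\in T_h$. The homothety moves $z$ by $O(h)$. So the segment from $z'$ to the image of $z$ lies in $T_h$ and meets $O(1)$ tiles, all in $Q_T$. Consequently, $|u_T(z)-f(x)|^2$ is at most a constant times the energy of $f$ on the edges within distance $O(h)$ of $x$. Applying this to the ends of the edges that cross a common side of $T$ and $T'$, we get
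\begin{equation}\label{eq-jump}
\int_{T\cap T'}|u_T-u_{T'}|^2\leq Ch\vv<df,df>_{G_h}.
\end{equation}
For an admissible $\Gamma$ and $x\in V_h(\Gamma)$, let $I_x\subset\Gamma$ be the open disk or interval of radius $h/2$ about $x$. These sets are disjoint and congruent. Let $m_h^\Gamma$ be the uniform probability measure on their union. The same local estimate gives
\begin{equation}\label{eq-sample}
\sum_{x\in V_h(\Gamma)}\int_{I_x}|u-f(x)|^2dm_h^\Gamma\leq\frac{C}{|V_h(\Gamma)|}\vv<df,df>_{G_h}.
\end{equation}
By construction, the densities of $m_h^\Gamma$ with respect to the uniform probability measure on $\Gamma$ are bounded, and they converge weakly-$*$ to $1$.

Apply these estimates to a component of $F_h$. By \eqref{eq-interp}, $u_T$ minus its mean is bounded in $H^1(T)$, and hence in $L^2(\p T)$. By \eqref{eq-jump}, the means on adjacent triangles differ by $O(1)$. By \eqref{eq-sample} for $\Gamma_0$, these means are bounded. So along a subsequence, each $u_T$ converges weakly in $H^1(T)$, and strongly in $L^2(T)$ and $L^2(\p T)$. The limits have matching traces by \eqref{eq-jump}, and they define the corresponding component of $\Phi$. Now (1) follows from \eqref{eq-interp}, and (2) follows from \eqref{eq-sample} and the convergence of the densities.
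\end{proof}

\begin{proof}[Proof of (1) and (2) of Theorem \ref{thm-sharp}]
The upper bound in (1) follows from Theorem \ref{thm-main}. Statement (2) follows from Theorem \ref{thm-main} and Theorem \ref{thm-rigidity}.

For the lower bound in (1), let $\Gamma_0=M$ if $M$ is closed and $\Gamma_0=\p M$ otherwise. Put $B_h=V_h(\Gamma_0)$. Then $|B_h|$ is asymptotic to a constant multiple of $h^{-2}$ or $h^{-1}$. So for each large $b$, we can choose $h$ with $b\leq|B_h|=(1+o(1))b$. Discarding the surplus boundary vertices and using monotonicity, we get
\begin{equation}\label{eq-all-b}
\liminf_{b\to\infty}b\,\Theta_k(M,D,b)\geq\liminf_{h\to0}|B_h|\,\sigma_k(G_h,B_h).
\end{equation}
Denote the right hand side by $s$, and take a sequence $h\to0$ realizing it. Let the components of $F_h$ be the first $k$ eigenfunctions, each with mean square one on $B_h$. Then $c\cdot F_h$ has mean square $|c|^2$ on $B_h$ and energy at most $(s+o(1))|c|^2$. By Lemma \ref{lem-limit}, $c\cdot\Phi$ has mean square $|c|^2$ on $\Gamma_0$ and energy at most $s|c|^2/\kappa$. So \eqref{eq-minmax} gives $s\geq\kappa\lambda_k(M,g)\nu_g(M)$, as required.
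\end{proof}

\begin{rem}
If $M$ is closed, then $B_h=V(G_h)$, so \eqref{eq-main} is asymptotically sharp for Laplacian eigenvalues when $D=3,4,6$. The limit \eqref{eq-limit} is also unchanged if $B$ is required to be the set of all leaves, as for the combinatorial graphs with boundary in \cite{YY}. When $\p M\neq\emptyset$, our graphs already have this property. When $M$ is closed, apply \eqref{eq-limit} to the surfaces $M'$ obtained from $M$ by removing finitely many disks, and use the theorem of Girouard-Lagac\'e \cite{GL} that $\sup_{M'}\Lambda_k(M')\geq\Lambda_k(M)$.
\end{rem}

For large degree, the upper bound improves because a simple graph on $M$ has bounded average degree. The matching examples are built from trees.

\begin{proof}[Proof of (3) of Theorem \ref{thm-sharp}]
We start with the upper bound, and assume $|B|\geq3$. By Euler's formula, there is an integer $c_M\geq3$ such that every simple graph on $M$ has a vertex of degree at most $c_M$. Delete such vertices from $G$ one at a time, beginning with $B$ if $\p M\neq\emptyset$. Orient each edge away from the end deleted first. Then all out-degrees are at most $c_M$. Put $L=\lceil\sqrt D\rceil$ and $N=D+c_ML$.

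We modify Definition \ref{def-cell}. Leaves on $\p M$ keep their rectangles, and every other vertex gets a regular $N$-gon. In an $N$-gon, the port of an incoming edge is one side, and the port of an outgoing edge is a chain of $L$ consecutive sides. The ports are glued proportionally to arc length. Away from the finitely many corners, which we remove from $U$, the gluing maps are similarities. So $U$ has a conformal structure, and Lemma \ref{lem-X} still holds. For an edge $e$ directed from $x$ to $y$,
\[
(f(x)-f(y))^2\leq\Big(1+\frac1L\Big)\Big(L(a_e-f(x))^2+(a_e-f(y))^2\Big).
\]
If $P_x$ is an $N$-gon, then $L(a_e-f(x))^2$ is at most the sum of $(a_i-f(x))^2$ over the $L$ sides of the port. If $P_x$ is a rectangle, it is at most $\frac L4\E_x(\varphi)\leq\frac12\cot(\frac\pi N)\E_x(\varphi)$. Hence, by \eqref{eq-cell},
\[
\vv<df,df>_G\leq\frac12\Big(1+\frac1L\Big)\cot\Big(\frac\pi N\Big)\E(\varphi)\leq\Big(\frac D{2\pi}+O(\sqrt D)\Big)\E(\varphi).
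\]
Using this in the last step of \eqref{eq-chain} proves the upper bound.

For the lower bound, let $D\geq5$, $\kappa=\cot(\pi/D)$ and $\theta=\frac{D-1}{D+3}$. We show that
\begin{equation}\label{eq-lower-D}
s:=\liminf_{b\to\infty}b\,\Theta_k(M,D,b)\geq\frac{\theta\kappa}2\Lambda_k(M).
\end{equation}
Fix a piecewise flat metric $g$ and $\eta>0$. By Vitali's covering theorem, the open unit square contains finitely many disjoint closed regular $D$-gons of total area at least $1-\eta$. In each triangle of $M$ take a square grid of small mesh $\delta$. Put a scaled copy of this pattern in every grid square lying in the interior of the triangle. Call the resulting polygons holes, and let $M_\delta$ be $M$ with their interiors removed.

Triangulate $M_\delta$, and build $G_h$ on it with square tiles, for which the constant in (1) of Lemma \ref{lem-limit} is $1$. Let $\Gamma_0=M_\delta$ if $M$ is closed and $\Gamma_0=\p M$ otherwise, and let $B_h=V_h(\Gamma_0)$. Inside each hole, draw a tree whose root has $D$ children, one for each side of the hole. The child for a side represents the set of all marked points on that side. A vertex representing $m\geq2$ consecutive marked points has $\min\{m,D-1\}$ children, which represent consecutive groups of size at most $\lceil m/(D-1)\rceil$. A vertex representing one marked point is that point. The enlarged graph $G_h'$ lies on $M$ and has degrees at most $D$, and \eqref{eq-all-b} holds for $(G_h',B_h)$.

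Send a unit flow from the root in equal parts to the marked points of one side. The first edge carries $1$. For small $h$, each edge of the next generation carries at most $2/(D-1)$, and this bound is at least halved in every later generation. Each generation carries total flow at most one. So the sum of the squared flows is at most $1+4/(D-1)=1/\theta$. By the Cauchy-Schwarz inequality, the energy of any $f$ on the tree is at least $\theta\sum_{i=1}^D(m_i-f(\mathrm{root}))^2$, where $m_i$ is the mean of $f$ over the marked points of the $i$-th side.

Apply Lemma \ref{lem-limit} on $M_\delta$ to the first $k$ eigenfunctions of $(G_h',B_h)$, normalized as before and restricted to $G_h$. We obtain $\Phi_\delta\in H^1(M_\delta;\R^k)$ such that $\varphi_\delta=c\cdot\Phi_\delta$ has mean square $|c|^2$ on $\Gamma_0$, and
\begin{equation}\label{eq-holes}
\int_{M_\delta}|\nabla\varphi_\delta|^2+\theta\sum_{\Pi}\sum_{i=1}^D(a_{\Pi,i}-\ol a_\Pi)^2\leq s|c|^2.
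\end{equation}
Here $\Pi$ runs over the holes, $a_{\Pi,i}$ are the means of $\varphi_\delta$ over the sides of $\Pi$, and $\ol a_\Pi$ is their average.

Extend $\Phi_\delta$ harmonically into the holes. All perforated squares are similar to one connected Lipschitz domain, so this multiplies the energy by at most a constant independent of $\delta$. The uniform probability measures on $\Gamma_0$ have bounded densities with respect to $\nu_g/\nu_g(M)$, and these converge weakly-$*$ to $1$. So along a sequence $\delta\to0$, the maps $\Phi_\delta$ converge weakly in $H^1(M;\R^k)$ to some $\Phi$, and $\varphi=c\cdot\Phi$ has mean square $|c|^2$ with respect to $\nu_g$.

A hole $\Pi$ of side $\ell$ has area $|\Pi|=D\ell^2\kappa/4$. By \eqref{eq-normals},
\[
\Big|\int_\Pi\nabla\varphi_\delta\Big|^2=\ell^2\Big|\sum_i(a_{\Pi,i}-\ol a_\Pi)n_i\Big|^2\leq\frac{2|\Pi|}\kappa\sum_i(a_{\Pi,i}-\ol a_\Pi)^2.
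\]
Let $J$ be a vector field that is continuous on each closed triangle of $M$. Replacing $J$ on each hole by its mean changes $\int_MJ\cdot\nabla\varphi_\delta$ by $o(1)$. So \eqref{eq-holes} and the Cauchy-Schwarz inequality give
\[
\Big(\int_MJ\cdot\nabla\varphi_\delta\Big)^2\leq\Big(\int_{M_\delta}|J|^2+\frac2{\theta\kappa}\int_M|J|^2\Big)s|c|^2+o(1).
\]
Since $\limsup\int_{M_\delta}|J|^2\leq\eta\int_M|J|^2$ and such fields $J$ are dense in $L^2$, we find $\int_M|\nabla\varphi|^2\leq(\eta+\frac2{\theta\kappa})s|c|^2$. Thus
\[
\lambda_k(M,g)\nu_g(M)\leq\Big(\eta+\frac2{\theta\kappa}\Big)s.
\]
As $\eta$ and $g$ are arbitrary, \eqref{eq-lower-D} follows. Since $\theta\kappa/2=D/(2\pi)+O(1)$, this finishes the proof.
\end{proof}

\section{An application to planar Ramanujan graphs}\label{sec-app}
In this last section, we prove Theorem \ref{thm-84}. For cubic graphs we need a smaller additive term than the one in \eqref{eq-main}. We get it by projecting $\nabla\varphi$ on each triangle to the fields $\xi+tz$, which are the lowest order Raviart-Thomas fields of finite element theory.

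\begin{lem}\label{lem-cubic}
Let $G$ be a connected cubic graph with $n$ vertices on a closed surface $M$, and let $\mu=\sigma_2(G,V(G))$. Then
\[
n\leq\frac{\Lambda_2(M)}{\sqrt3}\max\left\{\frac1\mu+\frac7{72},\ \frac{52}{\pi^2}\right\}.
\]
\end{lem}
\begin{proof}
Take $B=V(G)$ and $k=2$, and let $\varphi$, $f$ and $a_e$ be as in the proof of Theorem \ref{thm-main}. Thus $\E(\varphi)=1$, $\vv<f,1>_B=0$, and
\begin{equation}\label{eq-cubic-start}
\frac n{\Lambda_2(M)}\leq\int\varphi^2d\nu=\vv<f,f>_B+\sum_x\int(\varphi-f(x))^2d\nu_x.
\end{equation}
Each cell is an equilateral triangle, with $\kappa=1/\sqrt3$, $A=\sqrt3/4$ and $r^2=\frac1{12}$. Center it at the origin. The means of $|z|^2$ and $|z|^4$ over it are $r^2$ and $\frac85r^4$. Let $\xi+tz$ be the $L^2$ projection of $\nabla\varphi$ to the span of the constant fields and $z$. On $P_x$, put
\[
\varphi'=f(x)+\xi\cdot z+\frac t2(|z|^2-r^2),\qquad\varphi''=\varphi-\varphi'.
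\]
The numbers $E'=\sum_x\E_x(\varphi')$ and $E''=\sum_x\E_x(\varphi'')$ add up to $1$.

The function $\varphi''$ has mean zero on $P_x$. Its three side means are equal because $\int_{P_x}\nabla\varphi''=0$, and they vanish by \eqref{eq-z} because $\int_{P_x}z\cdot\nabla\varphi''=0$. So $\varphi'$ has the same mean and the same side means as $\varphi$. Let $\ol a_x$ be the average of $a_e$ over the edges at $x$, and put
\[
S_1=\sum_x\sum_{e\ni x}(a_e-\ol a_x)^2,\qquad S_2=\sum_x(\ol a_x-f(x))^2.
\]
Applying \eqref{eq-cell-strong} to $\varphi'$ gives
\begin{equation}\label{eq-S}
2S_1+12S_2\leq\kappa E'.
\end{equation}

We first estimate $\vv<f,f>_B$. Solve $-\Delta_Gv=f$, and put $j_{xy}=v(x)-v(y)$ for $x\sim y$. Then $\sum_{y\sim x}j_{xy}=f(x)$ and $\vv<dv,dv>_G\leq\vv<f,f>_B/\mu$. Hence
\[
\sum_x\sum_{y\sim x}\Big(j_{xy}-\frac{f(x)}3\Big)^2=2\vv<dv,dv>_G-\frac13\vv<f,f>_B\leq\Big(\frac2\mu-\frac13\Big)\vv<f,f>_B.
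\]
Since $j_{xy}=-j_{yx}$,
\begin{align*}
\vv<f,f>_B&=\sum_x\sum_{y\sim x}j_{xy}\big(f(x)-a_{\{x,y\}}\big)\\
&=\sum_xf(x)(f(x)-\ol a_x)-\sum_x\sum_{y\sim x}\Big(j_{xy}-\frac{f(x)}3\Big)(a_{\{x,y\}}-\ol a_x)\\
&\leq\vv<f,f>_B^{1/2}\left(S_2^{1/2}+\Big(\frac2\mu-\frac13\Big)^{1/2}S_1^{1/2}\right).
\end{align*}
By the Cauchy-Schwarz inequality and \eqref{eq-S},
\begin{equation}\label{eq-cubic-f}
\vv<f,f>_B\leq\Big(\frac1{12}+\frac1\mu-\frac16\Big)(12S_2+2S_1)\leq\kappa\Big(\frac1\mu-\frac1{12}\Big)E'.
\end{equation}

We next estimate the last sum in \eqref{eq-cubic-start}. By the rotational symmetry of the triangle,
\[
\int(\varphi'-f(x))^2d\nu_x=\frac{r^2}2|\xi|^2+\frac3{20}t^2r^4\leq\frac{r^2}2(|\xi|^2+t^2r^2)=\frac\kappa6\E_x(\varphi').
\]
By \eqref{eq-PW}, $\int(\varphi'')^2d\nu_x\leq\frac{4\kappa}{\pi^2}\E_x(\varphi'')$. Using $(\alpha+\beta)^2\leq\frac{13}{12}\alpha^2+13\beta^2$, we get
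\[
\sum_x\int(\varphi-f(x))^2d\nu_x\leq\kappa\Big(\frac{13}{72}E'+\frac{52}{\pi^2}E''\Big).
\]
Substituting this and \eqref{eq-cubic-f} into \eqref{eq-cubic-start} gives
\[
\frac n{\Lambda_2(M)}\leq\kappa\left(\Big(\frac1\mu+\frac7{72}\Big)E'+\frac{52}{\pi^2}E''\right).
\]
The lemma follows because $E'+E''=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-84}]
Let $n=|V(G)|$ and $\mu=\sigma_2(G,V(G))$, so that $\mu\geq d-2\sqrt{d-1}$. By Hersch's theorem \cite{He}, $\Lambda_2(\mathbb S^2)=8\pi$. Planarity forces $d\leq5$. Theorem \ref{thm-main} gives
\[
n\leq8\pi\left(\frac{\cot(\pi/d)}{d-2\sqrt{d-1}}+\frac12\right),
\]
which is less than $60$ for $d=4$ and less than $48$ for $d=5$.

For $d=3$, we have $1/\mu\leq3+2\sqrt2$ and $52/\pi^2<3+2\sqrt2$. So Lemma \ref{lem-cubic} yields
\[
n\leq\frac{8\pi}{\sqrt3}\left(3+2\sqrt2+\frac7{72}\right)<14.511\times5.926<86.
\]
A cubic graph has an even number of vertices, and therefore $n\leq84$.
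\end{proof}

\end{document}
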